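\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmT}{Theorem T}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[TC of configuration spaces of graphs]{Topological complexity of
configuration spaces of graphs via the universal covering tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of L\"utgehetmann and Recio-Mitter on
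the topological complexity of ordered configuration spaces of fully
articulated graphs and banana graphs. The main lower bound needs only
covering spaces and the cohomology ring of a torus.

The argument makes no use of articulations. It therefore also proves
Farber's conjecture for all graphs, a theorem of Knudsen, without appealing
to asphericity or to the cohomological dimension of groups.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ labelled vehicles share a network of tracks, described by a
graph $G$. Their admissible positions form the configuration space
\[
\Conf_n(G)=\{(x_1,\dots,x_n)\in G^n \mid x_i\ne x_j \text{ whenever } i\ne j\},
\]
and steering them without collisions amounts to choosing paths in this space.
Farber \cite{Far03} measured the difficulty of such a choice by counting the
continuous rules it requires.

\begin{definition}
A \emph{motion planner} on $U\subset X\times X$ is a continuous map
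$s\colon U\to X^{[0,1]}$ such that $s(x,y)$ is a path from $x$ to $y$. The
\emph{topological complexity} $\TC(X)$ is the least $k$ for which
$X\times X$ is a union of $k+1$ open sets admitting motion planners.
\end{definition}

Let $m$ be the number of \emph{essential} vertices of $G$, those of valence
at least three. Farber \cite{Far05} conjectured that $\TC(\Conf_n(G))=2m$
for connected $G$ with $m\ge2$ and $n\ge2m$, and proved this for trees.
L\"utgehetmann and Recio-Mitter \cite{LRM} extended his result to fully
articulated graphs (Theorem~A below) and treated trees for all $n$
(Theorem~T), using configuration spaces with sinks. They also treated most
banana graphs (Theorem~B), using a Mayer--Vietoris spectral sequence.

Knudsen then proved the conjecture for planar graphs \cite{Knu21} and in
general \cite{Knu22}; see his survey \cite{Knu24}. His general proof is the
closest predecessor of ours. It combines the asphericity of $\Conf_n(G)$, a
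lower bound for aspherical spaces in terms of the cohomological dimension of
subgroups \cite{GLO,FO}, and homomorphisms to products of free groups. These
homomorphisms are constructed by deforming $\Conf_n(G)$ near a vertex and
are evaluated on explicit words.

Our proof needs none of these three ingredients. We pull motion planners
back to a product of two tori and take cup products there
(Proposition~\ref{prop:tori}). After forgetting all but two particles, we
only have to know that two particles circling each other at a vertex
describe a loop of infinite order. A null-homotopy would lift, one particle
at a time, to the universal cover of $G$. This cover is a tree, where a
winding number excludes it (Proposition~\ref{prop:exchange}). These two
propositions and the first paragraphs of the proof of
Theorem~\ref{thm:main} make up the entire lower bound for $n\ge3$.

Three particles on a banana graph require a separate argument. We replace
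the spectral sequence of \cite{LRM} by four explicit maps to the circle and
one explicit $2$-cycle.

The theorems themselves are not new, and several ideas are borrowed. The two
tori go back to Farber \cite{Far05}. Our labelling of them, and the
observation that a pair of particles confined to disjoint contractible sets
contributes nothing, are taken from \cite{Knu21}.
Proposition~\ref{prop:tori} is a version for tori of the bound of Grant,
Lupton and Oprea \cite{GLO}, and starts from the same observation about
conjugate loops. Proposition~\ref{prop:exchange} is a known fact, which
follows from \cite{CW} or \cite{Knu22}. What we have not found in the
literature is its proof by lifting, the resulting elementary proof of the
theorems, and our treatment of banana graphs.

Apart from their connectedness, we quote just one result about configuration
spaces of graphs. It is a dimension bound for trees, needed only for the
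upper bound in Theorem~T; the same bound is quoted in \cite{LRM}.

\section{Topological complexity}

A subset of $X$ is \emph{contractible in $X$} if its inclusion is
null-homotopic. The category $\cat(X)$ is the least $c$ such that $c+1$ open
sets of this kind cover $X$. We use the following standard facts.

\begin{prop}[\cite{Far03,Far04}]\label{prop:standard}
Topological complexity is a homotopy invariant. For a path-connected
paracompact space $X$ the following hold.
\begin{enumerate}
\item $\TC(X)\le2\cat(X)$, and $\TC(X)\le2\dim X$ if $X$ is a CW complex.
\item For $u\in H^*(X;\Q)$ put $\bar u=u\otimes1-1\otimes u$. If
$\bar u_1\cdots\bar u_l\ne0$ in $H^*(X;\Q)\otimes H^*(X;\Q)$, then
$\TC(X)\ge l$.
\item $\TC(S^1)=1$, and $\TC(X)=2$ if $X$ is a finite graph with first Betti
number at least two.
\end{enumerate}
\end{prop}

Throughout, a loop is a map from $S^1$, and homotopies of loops are free.

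\begin{prop}\label{prop:tori}
Let $\TT$ be a torus of dimension $d$ and let $f,g\colon\TT\to X$ be maps.
Suppose that, for loops $\alpha,\beta$ in $\TT$, the relation
$f\alpha\simeq g\beta$ forces both $\alpha$ and $\beta$ to be
null-homotopic. Then $\TC(X)\ge2d$.
\end{prop}

\begin{proof}
Let $U_0,\dots,U_k$ be an open cover of $X\times X$ with motion planners,
and put $V_i=(f\times g)^{-1}(U_i)$. If $(\alpha,\beta)$ is a loop in $V_i$,
the motion planner on $U_i$ provides a homotopy from $f\alpha$ to $g\beta$.
So every loop in $V_i$ is null-homotopic in $\TT\times\TT$. Hence every
class in $H^1(\TT\times\TT;\Z)$ vanishes on $V_i$ and lifts to
$H^1(\TT\times\TT,V_i;\Z)$. The open sets $V_i$ cover $\TT\times\TT$, so any
product of $k+1$ such classes is zero. The $2d$ coordinate classes have
non-zero product, and therefore $k\ge2d$.
\end{proof}

For upper bounds we use the well-known fact that the sets defining $\cat$
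need not be open.

\begin{prop}\label{prop:cover}
Let $X$ be a connected open subset of a finite polyhedron. If $X$ is a union
of $c+1$ locally closed subsets, each contractible in $X$, then
$\cat(X)\le c$, and so $\TC(X)\le2c$.
\end{prop}

\begin{proof}
Let $Z$ be one of the subsets, closed in an open set $O$. The inclusion of
$O$, a constant map and a null-homotopy of $Z$ define a map
$(O\times\{0,1\})\cup(Z\times[0,1])\to X$. As $X$ is an absolute
neighbourhood retract, this map extends to a neighbourhood in
$O\times[0,1]$. That neighbourhood contains $U\times[0,1]$ for some open
$U\supset Z$, and $U$ is then contractible in $X$.
\end{proof}

\section{Configuration spaces of graphs}

From now on $G$ is a finite connected graph with $m\ge1$ essential vertices.
The space $\Conf_n(G)$ is open in the polyhedron $G^n$. It is path-connected
\cite{Abr}: the particles can be gathered on one branch at an essential
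vertex and then reordered, with two other branches serving as sidings.

\subsection{The upper bound}
The next bound is usually deduced from the cube complex of
\'Swi\k{a}tkowski \cite{Swi}. As in \cite{Knu24}, it is enough to count
occupied vertices.

\begin{prop}\label{prop:upper}
We have $\cat(\Conf_n(G))\le\min\{n,m\}$, and hence
$\TC(\Conf_n(G))\le2\min\{n,m\}$.
\end{prop}

\begin{proof}
For $0\le j\le\min\{n,m\}$ let $Z_j$ consist of the configurations occupying
exactly $j$ essential vertices. It is locally closed, because occupying at
least $j$ of them is a closed condition. The complement of the essential
vertices in $G$ is a disjoint union of intervals. Record which particle sits
on which essential vertex, and which particles lie in each interval and in
what order. This record is locally constant on $Z_j$, and the configurations
with a given record form a convex set in the interval coordinates. So $Z_j$
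is a topological disjoint union of contractible spaces, and is contractible
in $\Conf_n(G)$. Apply Proposition~\ref{prop:cover}.
\end{proof}

\subsection{The exchange circle}
Give every edge length $3$. A \emph{tripod} $Y$ at an essential vertex $v$
is a union of three arcs $L_1,L_2,L_3$ of length $1$, its \emph{legs},
leaving $v$ in different directions. Tripods at different vertices are
disjoint. Write $|x|$ for the distance from $x$ to $v$. The six segments
\[
C_{ij}=\{(x,y)\in L_i\times L_j \mid |x|+|y|=1\},\qquad i\ne j,
\]
join end to end in the cyclic order
$C_{12},C_{13},C_{23},C_{21},C_{31},C_{32}$. Their union is the
\emph{exchange circle} $C(Y)\subset\Conf_2(Y)$.

Suppose that $Y$ lies in a locally finite tree $T$, and let $A_i$ be the
component of $T\setminus\{v\}$ that meets $L_i$. Define
\begin{equation}\label{eq:w}
w_Y\colon\Conf_2(T)\to\R/\Z,\qquad
w_Y(x,y)=
\begin{cases}
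\dfrac{|x|}{|x|+|y|}&\text{if $x\in A_1$ and $y\in A_2$,}\\[2mm]
0&\text{otherwise.}
\end{cases}
\end{equation}
This map is continuous. Indeed, at a boundary point of $A_1\times A_2$ in
$\Conf_2(T)$ exactly one of $x,y$ equals $v$, so the fraction tends to $0$
or $1$. It wraps $C_{12}$ once around $\R/\Z$ and vanishes on the other five
segments. Thus \emph{$w_Y$ has degree $\pm1$ on $C(Y)$}.

\begin{prop}\label{prop:exchange}
Let $Y$ be a tripod in $G$. A loop in $C(Y)$ that is null-homotopic in
$\Conf_2(G)$ is null-homotopic in $C(Y)$.
\end{prop}

\begin{proof}
Let $(x,y)\colon D^2\to\Conf_2(G)$ extend the loop. Choose a lift
$\widetilde Y$ of $Y$ to the universal covering tree $T$ of $G$. Since $D^2$
is simply connected, $x$ and $y$ have lifts
$\tilde x,\tilde y\colon D^2\to T$, and we may choose each of them to send
$\partial D^2$ into $\widetilde Y$. Distinct points have distinct lifts, so
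$(\tilde x,\tilde y)$ maps $D^2$ to $\Conf_2(T)$. Its boundary is our loop,
viewed in $C(\widetilde Y)\cong C(Y)$. The composite of this loop with
$w_{\widetilde Y}$ therefore has degree zero. Since $w_{\widetilde Y}$ has
degree $\pm1$ on $C(\widetilde Y)$, the loop itself has degree zero.
\end{proof}

\section{Fully articulated graphs}

A graph is \emph{fully articulated} if it is disconnected by the removal of
any one of its essential vertices. This hypothesis will play no role. The
following estimate contains that of \cite[Section~4]{LRM}, whose lower bound
counts only the disconnecting vertices. For $n\ge4$ it is due to Knudsen
\cite{Knu22}.

\begin{thm}\label{thm:main}
Let $G$ be a finite connected graph with $m\ge1$ essential vertices and let
$n\ge1$. Unless $n=2$ and $G$ is homeomorphic to a tripod,
\[
2\min\{\lfloor n/2\rfloor,m\}\le\TC(\Conf_n(G))\le2\min\{n,m\}.
\]
\end{thm}

It has the following two consequences.

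\begin{thmA}
Let $G$ be a finite connected graph with $m\ge1$ essential vertices, for
instance a fully articulated one, and let $n\ge2m$. Then
\[
\TC(\Conf_n(G))=2m,
\]
with one exception: $\TC(\Conf_2(G))=1$ if $G$ is homeomorphic to a tripod.
\end{thmA}

\begin{thmT}
Let $T$ be a finite tree with $m\ge1$ essential vertices, not homeomorphic
to a tripod. Then $\TC(\Conf_n(T))=2\min\{\lfloor n/2\rfloor,m\}$ for all
$n\ge1$.
\end{thmT}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}, and the lower bound is
trivial for $n=1$.

\emph{The case $n\ge3$.} Put $d=\min\{\lfloor n/2\rfloor,m\}$. Choose
tripods $Y_1,\dots,Y_d$ at distinct vertices, and distinct points
$q_{2d+1},\dots,q_n$ outside them. On the torus
$\TT=C(Y_1)\times\dots\times C(Y_d)$ define
\[
f\colon\TT\to\Conf_n(G),\qquad
f(c_1,\dots,c_d)=(c_1,\dots,c_d,q_{2d+1},\dots,q_n),
\]
where each $c_i$ is a pair of points. Obtain $g$ from $f$ by increasing
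every label by one modulo $n$. The particles in $Y_i$ are then
$\{2i-1,2i\}$ under $f$ and $\{2i,2i+1\}$ under $g$. Because $n\ge3$, no
pair of the first kind is also of the second kind.

Suppose that $f\alpha\simeq g\beta$, and forget all particles except $2i-1$
and $2i$. The loop $f\alpha$ becomes the $i$-th component $\alpha_i$ of
$\alpha$. The loop $g\beta$ becomes a loop in a subspace
$K\times K'\subset\Conf_2(G)$, where $K$ and $K'$ are disjoint and each is a
tripod or a point. This subspace is contractible, so $\alpha_i$ is
null-homotopic in $C(Y_i)$ by Proposition~\ref{prop:exchange}. Keeping the
particles $2i$ and $2i+1$ instead gives the same conclusion for $\beta_i$.
As $i$ was arbitrary, Proposition~\ref{prop:tori} yields
$\TC(\Conf_n(G))\ge2d$.

\emph{The case $n=2$.} We apply Proposition~\ref{prop:tori} with $d=1$. If
$G$ contains a circle $S$, pick a point $q\notin S$ and define
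$f(x)=(x,q)$ and $g(x)=(q,x)$ for $x\in S$. Since $\pi_1(S)\to\pi_1(G)$ is
injective, the two projections to $G$ verify the hypothesis.

Otherwise $G$ is a tree with two essential vertices or with a vertex of
valence at least four. Choose tripods $Y$ and $Y'$ at different vertices, or
at the same vertex with exactly two legs in common. We can number the legs
of each tripod so that its component $A_1$ in \eqref{eq:w} misses the other
tripod. Then $w_Y$ is constant on $C(Y')$ and $w_{Y'}$ is constant on
$C(Y)$. These two maps verify the hypothesis for the inclusions of $C(Y)$
and $C(Y')$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
For $n\ge2m$ the two bounds of Theorem~\ref{thm:main} agree. In the
exceptional case, $\Conf_2(Y)$ deformation retracts onto the circle $C(Y)$.
First, if both particles lie on one leg, slide the inner one to $v$. Then
multiply $|x|$ and $|y|$ by a common factor that moves linearly from $1$ to
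$1/(|x|+|y|)$. Hence $\TC(\Conf_2(Y))=\TC(S^1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~T]
Theorem~\ref{thm:main} gives the lower bound. Farley and Sabalka
\cite[Section~4]{FS} show that the unordered configuration space of $n$
points in $T$ has the homotopy type of a CW complex of dimension at most
$\min\{\lfloor n/2\rfloor,m\}$. The same then holds for its covering space
$\Conf_n(T)$, and Proposition~\ref{prop:standard}(1) gives the upper bound.
\end{proof}

\section{Banana graphs}

The \emph{banana graph} $B_k$ has two vertices, which we call bottom and
top, and $k$ open edges $E_1,\dots,E_k$ between them. Fix a \emph{height}
$h\colon B_k\to[-\infty,\infty]$ that maps each closed edge
homeomorphically, with the bottom vertex at $-\infty$. The points of height
$0$ are the \emph{midpoints}.

\begin{thmB}
For $k\ge3$ and $n\ge1$,
\[
\TC(\Conf_n(B_k))=
\begin{cases}
2&\text{if $n\le2$ or $n=k=3$,}\\
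4&\text{otherwise.}
\end{cases}
\]
\end{thmB}

The case $k=3$, $n\ge4$ was left open in \cite{LRM} and settled in
\cite{Knu21}. Two estimates are needed besides Theorem~\ref{thm:main}.

\begin{prop}\label{prop:small}
If $n=2$ and $k\ge3$, or if $n=k=3$, then $\TC(\Conf_n(B_k))\le2$.
\end{prop}

\begin{prop}\label{prop:three}
If $k\ge4$, then $\TC(\Conf_3(B_k))\ge4$.
\end{prop}

\begin{proof}[Proof of Theorem~B]
For $n=1$ use Proposition~\ref{prop:standard}(3). Since $m=2$,
Theorem~\ref{thm:main} gives the value $4$ for $n\ge4$, and a value between
$2$ and $4$ for $n=2,3$. The two propositions decide these remaining cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $Z$ be the closed set of configurations in which two particles have the
same height, and let $O$ be its complement. By Proposition~\ref{prop:cover}
and connectedness, it suffices to deform each of them into a finite set
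within $\Conf_n(B_k)$.

On $O$ the order of the heights is locally constant. Slide the lowest
particle to the bottom and the highest to the top. If $n=3$, then slide the
remaining one to the midpoint of its edge.

On $Z$ the repeated height $c$ is finite, is unique because $n\le3$, and
depends continuously on the configuration. Subtract $sc$ from all heights,
for $0\le s\le1$, keeping each particle on its edge or vertex. Now two
particles are at midpoints, which suffices if $n=2$. If $n=k=3$, the
complement of their two midpoints is shaped like the letter H, and we fix a
deformation retraction of it onto the third midpoint. Use this to move the
remaining particle. We have defined homotopies on finitely many closed sets.
Two of these sets meet only where all three particles are at midpoints, and
there nothing moves, so the homotopies fit together.
\end{proof}

The cycle in the next proof corresponds to the closed surface
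$\Conf_3(B_4)$ of Chettih and L\"utgehetmann \cite{CL}, and the product of
four classes imitates Farber's computation for surfaces \cite{Far03}.
Neither result is used.

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Put $X=\Conf_3(B_k)$ and $S^1=\R\cup\{\infty\}$. For $p\in\{2,3\}$ and
$i\ne j$ define
\[
w^p_{ij}\colon X\to S^1,\qquad
w^p_{ij}(x)=
\begin{cases}
h(x_p)-h(x_1)&\text{if $x_1\in E_i$ and $x_p\in E_j$,}\\
\infty&\text{otherwise.}
\end{cases}
\]
This is continuous: at a boundary point of the first region one of the two
particles is at a vertex and the other is not at that vertex, so the
difference tends to $\infty$. Let $a,b,a',b'\in H^1(X;\Q)$ be the pull-backs
of the generator along $w^2_{12},w^3_{13},w^2_{21},w^3_{23}$, in this order.

Particle $1$ cannot lie in both $E_1$ and $E_2$. So one of the first two
maps together with one of the last two takes values in
$S^1\vee S^1\subset S^1\times S^1$. It follows that $aa'=ab'=ba'=bb'=0$, and
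hence
\[
\bar a\,\bar b\,\bar a'\,\bar b'=ab\otimes a'b'+a'b'\otimes ab.
\]
Over $\Q$ this is non-zero as soon as $ab$ and $a'b'$ are. The symmetry
exchanging $E_1$ and $E_2$ takes $ab$ to $a'b'$. By
Proposition~\ref{prop:standard}(2), it remains to show that $ab\ne0$.

The class $ab$ is the pull-back of the generator along
\[
F=w^2_{12}\wedge w^3_{13}\colon X\to S^1\wedge S^1=\R^2\cup\{\infty\},
\]
a map that equals $\infty$ outside $E_1\times E_2\times E_3$. Consider
\[
P=\{t\in[-\infty,\infty]^3 \mid \tanh t_1+\tanh t_2+\tanh t_3=0\}.
\]
In the coordinates $\tanh t_p$ this is a regular hexagon, whose six sides
are given by $t_p=\pm\infty$. For a permutation $\sigma$ of $\{1,2,3,4\}$,
let $\phi_\sigma\colon P\to X$ place particle $p$ at height $t_p$ on the
closure of $E_{\sigma(p)}$. There are no collisions, as no two coordinates
of a point of $P$ equal the same infinity. On the sides $t_p=\pm\infty$ the
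maps $\phi_\sigma$ and $\phi_{\sigma\circ(p\,4)}$ agree. Thus, if $[P]$ is
the fundamental chain of a triangulation of $P$, then
\[
z=\sum_\sigma\sgn(\sigma)\,(\phi_\sigma)_*[P]
\]
is a cycle.

For $\sigma\ne\id$ the map $F\phi_\sigma$ is constant at $\infty$. The map
$F\phi_{\id}$ sends $\partial P$ to $\infty$ and is given on the interior by
$t\mapsto(t_2-t_1,t_3-t_1)$. This is a bijection onto $\R^2$, because for
any $(r_2,r_3)$ the strictly increasing function
$s\mapsto\tanh s+\tanh(s+r_2)+\tanh(s+r_3)$ has exactly one zero. So
$F\phi_{\id}$ induces a homeomorphism $P/\partial P\to\R^2\cup\{\infty\}$,
and $\langle ab,z\rangle=\pm1$.
\end{proof}

\section{On Farber's conjecture and on unordered configuration spaces}

Farber's conjecture is the case $m\ge2$ of Theorem~A. Knudsen \cite{Knu22}
proved it for the sequential complexities $\TC_r$ as well, in which a motion
planner must visit $r\ge2$ prescribed points in order. Our argument covers
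these too. In Proposition~\ref{prop:tori}, replace $f\times g$ by
$f\times g\times\dots\times g\colon\TT^r\to X^r$. A loop
$(\alpha,\beta_2,\dots,\beta_r)$ in the preimage of the domain of a motion
planner satisfies $f\alpha\simeq g\beta_j$ for all $j$, so it is
null-homotopic, and we obtain $\TC_r(X)\ge rd$. Together with
Proposition~\ref{prop:upper} and the inequality $\TC_r(X)\le r\cat(X)$
\cite{BGRT}, this gives
\[
\TC_r(\Conf_n(G))=rm\qquad\text{for $n\ge\max\{2m,3\}$.}
\]

The passage to the universal cover has a purpose. Knudsen \cite{Knu21}
showed that every non-planar graph contains a tripod whose exchange circle
is null-homologous in $\Conf_2(G)$, so that no map to the circle detects it.
We need such a map only on the covering tree, where \eqref{eq:w} supplies
one.

The labels are also essential, since $f$ and $g$ coincide once they are
forgotten. Indeed, the unordered analogue of the conjecture is false
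\cite{LRM}. For the unordered spaces with more particles, see
\cite{Knu24,JS}.

\end{document}
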